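\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The height of the tower in the theorems of Krivine and Brunel--Sucheston}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the finite forms of the theorems of Krivine and Brunel--Sucheston for successive blocks. Let $1<p<\infty$ and $1<K<W$. The number of vectors, $W$-equivalent to the unit vector basis of $\ell_p$, that guarantees $k$ successive blocks $K$-equivalent to this basis is a tower of exponentials of height $k^{\Theta(1)}$. For $K$-spreading block bases of arbitrary basic sequences the height is $k$, up to a factor $\log^2k$, however large the constant $K$ is. The main tool is a lower bound for Ramsey numbers which is stable under interlacing.
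\end{abstract}

\section{Introduction}

Krivine's theorem \cite{Kr} asserts that some $\ell_p$ is block finitely representable in every basic sequence. Its finite form is due to Rosenthal \cite{Ro} (see also \cite{Le}, \cite{MS} and \cite[Theorem 9]{ORS}). Given $k$, $K>1$ and $B\geq1$, every sufficiently long normalized sequence $(x_i)_{i\leq n}$ with basis constant at most $B$ has a block basis of length $k$ which is $K$-equivalent to the unit vector basis of $\ell_p^k$, for some $1\leq p\leq\infty$. Here, as usual, a \emph{block basis} consists of non-zero vectors $y_j=\sum_{i\in E_j}a_ix_i$ with \emph{successive} supports $E_1<\dots<E_k$. The proofs begin with the argument of Brunel and Sucheston \cite{BS}, which uses Ramsey's theorem to extract an almost spreading subsequence. Consequently the values of $n$ they provide are enormous.

In neighbouring problems the bounds are much better. In Dvoretzky's theorem, where all subspaces are allowed, $n$ is exponential in $k$ \cite{MS}, and Klartag and Moshe \cite{KM} have shown that it is polynomial in the accuracy. If $(x_i)$ is equivalent to the basis of $\ell_1^n$ or $\ell_\infty^n$, the blocking argument of James \cite{Ja} gives successive blocks with $n$ polynomial in $k$. For isomorphs of $\ell_p^n$ with $1<p<\infty$, Amir and Milman \cite{AM1,AM2} replaced Ramsey's theorem by concentration of measure and obtained polynomial estimates; see also Gowers \cite{Go} and Litvak \cite{Li}. Their method permutes the coordinates at random, so the vectors it produces are disjointly supported but in general not successive. We have not found in the literature an answer to the quantitative problem for successive blocks.

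In this paper we determine the order of growth in that problem. Let $\tw(0)=1$ and $\tw(h+1)=2^{\tw(h)}$, and let $\log^*n$ be the least $h$ with $\tw(h)\geq n$. Write $N_p(k,K,W)$ for the least $n$ such that every sequence $W$-equivalent to the unit vector basis of $\ell_p^n$ has a block basis $K$-equivalent to that of $\ell_p^k$. Of course $N_p(k,K,W)=k$ if $K\geq W$. For every smaller $K$ we have the following:

\begin{theorem}\label{thm:kr}
Let $1<p<\infty$ and $1<K<W$. There is $C=C(p,K,W)$ such that, for all sufficiently large $k$,
\[
\frac{k}{\log^2k}\leq\log^*N_p(k,K,W)\leq k^{C}.
\]
\end{theorem}

For the Brunel--Sucheston theorem we also find the exponent. Let $S(k,K,B)$ be the least $n$ such that every normalized sequence of length $n$ with basis constant at most $B$ has a $K$-spreading block basis of length $k$.

\begin{theorem}\label{thm:bs}
Let $K>1$ and $B\geq1$. There is $C=C(K,B)$ such that, for all sufficiently large $k$,
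\[
\frac{k}{\log^2k}\leq\log^*S(k,K,B)\leq k+\log^*k+C.
\]
\end{theorem}

The upper bound is attained by subsequences. Thus, allowing arbitrary blocks and an arbitrarily large constant saves at most a factor $\log^2k$ in the height given by Ramsey's theorem. Both lower bounds come from one example. Call $(y_j)_{j\leq k}$ \emph{$K$-democratic} if $\|\sum_{j\in F}y_j\|\leq K\|\sum_{j\in F'}y_j\|$ whenever $|F|=|F'|$.

\begin{theorem}\label{thm:ex}
Let $1<p<\infty$ and $1\leq K<W$. For all sufficiently large $k$ there are $n\geq\tw(\lceil k/\log^2k\rceil)$ and a norm on $\mathbb R^n$ with
\[
\|x\|_p\leq\|x\|\leq W\|x\|_p ,
\]
for which the unit vector basis is normalized and $1$-unconditional, and has no $K$-democratic block basis of length $k$.
\end{theorem}

A sequence that is $K$-spreading, or $K$-equivalent to the basis of any $\ell_q^k$, is $K$-democratic. Hence Rosenthal's form of Krivine's theorem requires a tower of height $k/\log^2k$ even in its isomorphic version. Theorem \ref{thm:ex} may be viewed as a finite counterpart of the arbitrary distortability of $\ell_p$, due to Odell and Schlumprecht \cite{OS}. Our proof does not use their result.

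The construction starts from the binary splitting function in the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{EHR,GRS}, and \cite{DGHY} for recent refinements). A related iteration of logarithms on binary trees gives Moore's tower lower bound for F{\o}lner sets of Thompson's group \cite{Mo}. An ordinary Ramsey colouring is not enough here, for two reasons. A block may occupy the entire gap between two chosen coordinates, and a norm equivalent to $\|\cdot\|_p$ still responds to a set when only a fixed proportion of its points is present. We therefore need colour classes whose large subsets cannot even interlace. (Interlacing of finite sets was used in Banach space theory by Kalton \cite{Ka}.) The norm itself is one step of a construction in the manner of \cite{FJ,Sc}. Our upper bounds follow the methods of \cite{BS} and \cite{Le}, with the sizes recorded.

The paper is arranged as follows. Section 2 contains the notation and some elementary facts on dyadic intervals. In Section 3 we solve the colouring problem with a tower of almost logarithmic height. This weaker estimate introduces the method, and it is also an ingredient of Section 4, where we reach almost linear height. The three theorems are proved in Section 5. Section 6 contains remarks and the questions that we leave open.

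\section{Notation and background material}

Unless stated otherwise, intervals are intervals of non-negative integers. Two sequences $(y_j)$ and $(z_j)$ are \emph{$K$-equivalent} if for some $\lambda>0$ and all scalars
\[
\lambda\Big\|\sum a_jz_j\Big\|\leq\Big\|\sum a_jy_j\Big\|\leq K\lambda\Big\|\sum a_jz_j\Big\|.
\]
A sequence is \emph{$K$-spreading} if $\|\sum_{j\leq s}a_jy_{i_j}\|\leq K\|\sum_{j\leq s}a_jy_{i'_j}\|$ for all $s$, all scalars and all increasing sequences of indices $(i_j)$, $(i'_j)$. We write $p'=p/(p-1)$, and $Ex$ for the restriction of a vector $x$ to a set $E$ of coordinates.

Let $R_r(s;c)$ be the least $n$ such that every $c$-colouring of the $r$-subsets of an $n$-set has a homogeneous set of size $s$. The Erd\H{o}s--Rado bound \cite{ER,GRS} gives, with an absolute constant $C$,
\begin{equation}\label{eq:ER}
\log^*R_r(s;c)\leq r+\log^*(rsc)+C.
\end{equation}

\subsection{Alternation}

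For finite sets $F,S$ of integers let $\alt(F,S)$ be the largest number of pairwise disjoint intervals, each meeting both $F$ and $S$. This quantity is symmetric and monotone in each argument. It is immediate that
\begin{equation}\label{eq:alt}
|F\cap S|\leq\alt(F,S)\leq|F|,\qquad \alt(F\cup F',S)\leq\alt(F,S)+\alt(F',S).
\end{equation}

\subsection{Dyadic intervals}

A \emph{dyadic interval} is one of the form $[i2^j,(i+1)2^j)$. Let $\delta(x,y)$ be the least $j\geq0$ such that $x$ and $y$ lie in a common dyadic interval of length $2^j$. This is an ultrametric, so
\begin{equation}\label{eq:ultra}
\delta(a,x)<\delta(a,y)\quad\Longrightarrow\quad\delta(x,y)=\delta(a,y).
\end{equation}
The function $\delta(a,\cdot)$ is non-increasing on $[0,a]$ and non-decreasing on $[a,\infty)$. We call its level sets the \emph{teeth at $a$}. Each tooth is a dyadic interval contained in $[0,a]$ or in $[a,\infty)$. Every dyadic interval that misses $a$ lies in a single tooth.

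A set is \emph{$t$-thin} if no two disjoint dyadic intervals both contain more than $t$ of its points. This holds whenever, for some $a$, it has at most $t$ points in each tooth at $a$. A set is an \emph{$s$-caterpillar} if, for some $a$, each tooth at $a$ contains either none or exactly $s$ of its points. An $s$-caterpillar is $s$-thin. If $V$ is a $t$-thin subset of an $s$-caterpillar with $d$ points, then at most one of the $d/s$ teeth has more than $t$ points of $V$. Hence
\begin{equation}\label{eq:thin}
|V|\leq s+td/s.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $d\geq2$ and let $V$ be a finite non-empty set. There is $a\in V$ with the following property: if $L$ of the teeth at $a$ contain at least $d$ points of $V$ each, then the other teeth contain at least $2^{-L}|V|$ points of $V$ in total.
\end{lemma}

\begin{proof}
Start from a dyadic interval containing $V$, and repeatedly pass to a half with at least as many points of $V$ as the other half. We end at $\{a\}$ with $a\in V$. Let $m_j$ be the number of points $x\in V$ with $\delta(a,x)\leq j$, so that $m_j\leq2m_{j-1}$. Among the teeth $\{\delta(a,\cdot)=i\}$ with $i\leq j$, let $L_j$ be the number of those with at least $d$ points, and let $e_j$ be the number of points in the others. Then $m_0=e_0=1$, and $m_j\leq2^{L_j}e_j$ follows by induction on $j$.
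\end{proof}

\section{A tower of almost logarithmic height}

Put $\tau_0=3$ and $\tau_{l+1}=2^{\tau_l-1}$. By induction $\tau_l\geq\tw(l)+1$, and $\delta$ maps $[0,\tau_{l+1})^2$ into $[0,\tau_l)$. We fix $h\geq1$ and work in $\Omega=[0,\tau_h)$.

\subsection{Charts}

A \emph{chart of depth $0$} is the identity map on an interval of $\Omega$. Suppose that $\phi:I\to[0,\tau_{h-l})$ is a chart of depth $l<h$, that $a\in[0,\tau_{h-l})$, and that $I'\subseteq I$ is an interval with $\phi(I')\subseteq[0,a]$ or $\phi(I')\subseteq[a,\infty)$. Then the map $x\mapsto\delta(a,\phi(x))$ on $I'$ is a \emph{chart of depth $l+1$}. Every chart is a weakly monotone function on an interval. When we say that a chart is injective on a set, we include that the set lies in its domain.

A set is \emph{$l$-regular} if some chart of depth $l$ is injective on it. Let $w_l(A)$ be the largest size of an $l$-regular subset of $A\subseteq\Omega$. An $(l+1)$-regular set is $l$-regular, so
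\[
|A|=w_0(A)\geq w_1(A)\geq\dots\geq w_h(A),\qquad w_h(A)\leq3.
\]
Suppose that a chart $\phi$ of depth $l<h$ is injective on $B\subseteq A$, and that $\phi(B)$ meets $N$ teeth at a point $a<\tau_{h-l}$. At least half of these teeth lie on the same side of $a$, and therefore
\begin{equation}\label{eq:ext}
w_{l+1}(A)\geq N/2.
\end{equation}

The basic property of charts is that they are essentially unique.

\begin{lemma}\label{lem:unique}
If two charts $\phi,\psi$ of depth $l$ are injective on $x_1<\dots<x_m$, and $m>2l$, then $\phi=\psi$ on $[x_{l+1},x_{m-l}]$.
\end{lemma}

\begin{proof}
We prove by induction that, for $m\geq l+2$, the charts agree on the interval spanned by some $m-l$ consecutive points $x_i$. This implies the lemma for $l\geq1$, and the case $l=0$ is trivial.

Write $\phi=\delta(a,\phi'(\cdot))$ and $\psi=\delta(b,\psi'(\cdot))$. The charts $\phi',\psi'$ agree on the interval spanned by $r=m-l+1\geq3$ consecutive points. Let $y_1<\dots<y_r$ be the common images of these points. If $a\leq y_1$, then $\delta(a,y_i)$ is strictly increasing in $i$, and \eqref{eq:ultra} gives
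\[
\delta(y_1,y_2)<\delta(y_2,y_3),\qquad \delta(a,y)=\delta(y_1,y)\quad\text{for }y\geq y_2 .
\]
Otherwise $a\geq y_r$, and in the same way
\[
\delta(y_1,y_2)>\delta(y_2,y_3),\qquad \delta(a,y)=\delta(y_r,y)\quad\text{for }y\leq y_{r-1}.
\]
The same alternative holds for $b$. The two inequalities are incompatible, so $a$ and $b$ lie on the same side. Hence $\phi=\psi$ on the interval spanned by all but one extreme point of the $r$ points.
\end{proof}

\begin{lemma}\label{lem:interlace}
If $F$ is $l$-regular, then $\alt(F,S)\leq3w_l(S)+2$ for every $S\subseteq\Omega$.
\end{lemma}

\begin{proof}
Let $\phi$ be a chart of depth $l$ injective on $F$. Take intervals $J_1<\dots<J_m$ and points $f_i\in F\cap J_i$, $x_i\in S\cap J_i$, and put $q=\lfloor m/3\rfloor$. The points $x_2,x_5,\dots,x_{3q-1}$ lie in $[f_1,f_m]$, and two points of $F$ lie between any two of them. By monotonicity $\phi$ is injective on them. Thus $q\leq w_l(S)$.
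\end{proof}

\subsection{Labels}

Fix an integer $\beta\geq2$, and let $d=\beta^D$ be the least power of $\beta$ with $d\geq2\beta^2h$. Note that $D\geq3$ and $d<2\beta^3h$. To certain sets $S\subseteq\Omega$ with $|S|=d$ we attach \emph{labels}, which are subintervals of $[0,hD)$.

\begin{itemize}
\item[(a)] For $0\leq t<t'\leq h$, the set $S$ has the label $[tD,t'D)$ if it is $t$-regular and $w_{t'}(S)\leq4d/\beta$.
\item[(b)] For $0\leq l<h$ and $1\leq j<D$, the set $S$ has the label $\{lD+j\}$ if some chart of depth $l$ maps it injectively onto a $\beta^j$-caterpillar.
\end{itemize}

A set may have several labels or none. A label indicates the depth at which the set stops being regular.

\begin{proposition}\label{prop:far}
If $F$ and $S$ have disjoint labels, then $\alt(F,S)\leq14d/\beta$.
\end{proposition}

\begin{proof}
\emph{Claim.} A set $S$ with the label $\{lD+j\}$ also has the label $[lD,(l+1)D)$.

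Let $\phi$ be the chart in (b), and put $s=\beta^j\in[\beta,d/\beta]$. Suppose that a chart $\delta(a,\psi(\cdot))$ of depth $l+1$ is injective on $S'\subseteq S$. By Lemma \ref{lem:unique}, $\psi=\phi$ on a subset $S''\subseteq S'$ with $|S''|\geq|S'|-2l$. The set $\phi(S'')$ has at most one point in each tooth at $a$, so it is $1$-thin. By \eqref{eq:thin},
\[
|S'|\leq s+d/s+2h\leq3d/\beta,
\]
which proves the claim.

Assume first that the two labels are not singletons with the same $l$. By the claim we may take them to be $[t_1D,t_1'D)$ and $[t_2D,t_2'D)$ with $t_1'\leq t_2$. The set with the second label is $t_1'$-regular. Lemma \ref{lem:interlace} then gives $\alt(F,S)\leq12d/\beta+2\leq14d/\beta$.

In the remaining case there are charts $\phi,\psi$ of the same depth $l<h$, injective on $F,S$ respectively, such that $\phi(F)$ is an $s$-caterpillar and $\psi(S)$ is an $s'$-caterpillar. By symmetry we may assume that $2\leq s'\leq s/\beta$, and we have $s\leq d/\beta$. Let $m=\alt(F,S)$, and take $J_i,f_i,x_i,q$ as in the proof of Lemma \ref{lem:interlace}. Since $6h\leq3d/\beta$, we may assume that $m>6h$.

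Both charts are injective on $x_2,x_5,\dots,x_{3q-1}$. By Lemma \ref{lem:unique} they agree on $J_i$ for $3l+3\leq i\leq3q-3l-2$. There are at least $m-6h$ such indices; let $V$ be the set of the corresponding points $\phi(f_i)$. If an interval contains $\phi(f_i)$ and $\phi(f_{i'})$ for two such indices, then it contains the distinct points $\psi(x_u)=\phi(x_u)$ with $i<u<i'$. Since $\psi(S)$ is $s'$-thin, $V$ is $(s'+2)$-thin. Now \eqref{eq:thin} yields
\[
m-6h\leq s+(s'+2)d/s\leq3d/\beta,
\]
and so $m\leq6d/\beta$.
\end{proof}

\subsection{Two unavoidable families}

\begin{proposition}\label{prop:first}
Let $h\geq1$ and $\beta\geq2$ be integers. There are $d<2\beta^3h$ and families $\mathcal P,\mathcal Q$ of $d$-subsets of $[0,\tau_h)$ such that:
\begin{itemize}
\item[\rm i.] $\alt(P,Q)\leq14d/\beta$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$;
\item[\rm ii.] every subset of $[0,\tau_h)$ with at least $4(2^{\beta^2+1}d)^h$ elements contains a member of each family.
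\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal P$ consist of the sets with a label $\{lD+D-1\}$, and $\mathcal Q$ of those with a label $\{lD+D-2\}$, where $l$ is arbitrary. Part (i) follows from Proposition \ref{prop:far}.

Let $A$ be as in (ii), and let $l<h$. Take a chart of depth $l$ that is injective on $w_l(A)$ points of $A$, let $V$ be the image of these points, and choose $a$ by Lemma \ref{lem:descent}. If $\beta^2$ teeth at $a$ contain at least $d$ points of $V$ each, then $V$ contains a $(d/\beta)$-caterpillar and a $(d/\beta^2)$-caterpillar, both of size $d$. Their preimages in $A$ belong to $\mathcal P$ and $\mathcal Q$. Otherwise $V$ meets at least $2^{-\beta^2}|V|/d$ teeth, and \eqref{eq:ext} gives $w_{l+1}(A)\geq w_l(A)/(2^{\beta^2+1}d)$. This cannot happen for every $l<h$, because $w_h(A)\leq3$.
\end{proof}

\section{A tower of almost linear height}

The last proof may lose a factor of order $d$ at each of the $h$ steps. To avoid this, we show that every substantial decrease of $w_l(A)$ produces a new label, whether it occurs at one depth or is spread over many. We then apply Proposition \ref{prop:first} to the labels themselves. The result is the following:

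\begin{theorem}\label{thm:comb}
Let $0<\eta<1$. For all sufficiently large $h$ there are $r\geq h$ and families $\mathcal P,\mathcal Q$ of $r$-subsets of $[0,\tau_h)$ such that:
\begin{itemize}
\item[\rm i.] $\alt(P,Q)\leq\eta r$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$;
\item[\rm ii.] every subset of $[0,\tau_h)$ with at least $h(\log h)^{3/2}$ elements contains a member of each family.
\end{itemize}
\end{theorem}

\subsection{Producing many labels}

We keep the notation of Section 3. The first lemma says that a failure of regularity in a set of any size can be seen on $d$ of its points.

\begin{lemma}\label{lem:local}
Let $B\subseteq\Omega$ and $t\leq h$. If $|B|\geq d$ and $w_t(B)\leq|B|/(2\beta^2)$, then $B$ has a subset $S$ with $|S|=d$ and $w_t(S)\leq4d/\beta$.
\end{lemma}

\begin{proof}
Choose subsets $B_1<\dots<B_d$ of $B$ of size $u=\lfloor|B|/d\rfloor\geq|B|/(2d)$, and let $x_i=\min B_i$. If $S=\{x_1,\dots,x_d\}$ does not satisfy the conclusion, then a chart $\phi$ of depth $t$ is injective on some $x_{i_1}<\dots<x_{i_m}$ with $m=4d/\beta+1$.

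The $2d/\beta$ sets $B_{i_1},B_{i_3},\dots,B_{i_{m-2}}$ lie in the domain of $\phi$. By monotonicity their images are pairwise disjoint, and together the images contain at most $w_t(B)\leq ud/\beta^2$ points. If $\phi$ takes no value $\beta$ times on one of these sets, then the image of that set has at least $u/\beta$ points. This can happen for at most $d/\beta$ of the sets. Hence we find $d/\beta$ successive clusters, each consisting of $\beta$ points of $B$, such that $\phi$ is constant on each cluster and takes different values on different clusters. Let $S$ be their union.

Suppose that a chart $\psi$ of depth $t$ is injective on $F\subseteq S$. Choose one point of $F$ from each cluster that meets $F$. Both charts are injective on the chosen points. By Lemma \ref{lem:unique}, they agree on all the clusters meeting $F$, with at most $2t+2$ exceptions. A cluster on which they agree contains at most one point of $F$. Therefore
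\[
|F|\leq d/\beta+(2h+2)\beta\leq3d/\beta. \qedhere
\]
\end{proof}

The second lemma treats a sudden decrease. Fix an integer $M$ with $1\leq M<D$, and put
\[
\Gamma=2^{\beta^M+2}\beta^{M+1}.
\]

\begin{lemma}\label{lem:drop}
Let $A\subseteq\Omega$ and $l<h$, with $w_l(A)\geq\Gamma Dd$. Then either $M$ different labels of type {\rm(b)} occur on subsets of $A$, or $w_{l+1}(A)\geq w_l(A)/\Gamma$.
\end{lemma}

\begin{proof}
Take $V$ and $a$ as in the proof of Proposition \ref{prop:first}, so that $|V|=w_l(A)$. Let $n_j$ be the number of teeth at $a$ that contain at least $\beta^j$ points of $V$. Suppose that $n_j\geq\beta^{D-j+M}$ for some $j$ with $M<j\leq D$. Then $V$ contains a $\beta^i$-caterpillar of size $d$ for each $i=j-M,\dots,j-1$, and the first alternative holds.

Otherwise $n_D<\beta^M$, so the teeth with fewer than $d$ points contain at least $2^{-\beta^M}|V|$ points. For $M<j<D$, the teeth whose number of points is in $[\beta^j,\beta^{j+1})$ contain at most $n_j\beta^{j+1}\leq\beta^{M+1}d$ points. Thus the teeth with fewer than $\beta^{M+1}$ points contain at least
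\[
2^{-\beta^M}|V|-D\beta^{M+1}d\geq2^{-\beta^M-1}|V|
\]
points. It follows that $V$ meets at least $2|V|/\Gamma$ teeth, and \eqref{eq:ext} completes the proof.
\end{proof}

\begin{proposition}\label{prop:many}
If $A\subseteq\Omega$ and $|A|\geq(2\beta^2\Gamma)^M\Gamma Dd$, then $M$ pairwise disjoint labels occur on subsets of $A$.
\end{proposition}

\begin{proof}
We may assume that the first alternative of Lemma \ref{lem:drop} never holds. Write $w_l=w_l(A)$. We define $0=t_0<\dots<t_M\leq h$ so that
\[
w_{t_i}\geq(2\beta^2\Gamma)^{M-i}\Gamma Dd .
\]
Given $t_i$ with $i<M$, let $t_{i+1}$ be the least $t$ with $w_t\leq w_{t_i}/(2\beta^2)$. It exists because $w_h\leq3$. Lemma \ref{lem:drop} applies with $l=t_{i+1}-1$ and gives $w_{t_{i+1}}\geq w_{t_i}/(2\beta^2\Gamma)$, as required.

For $i<M$ take a $t_i$-regular subset $B$ of $A$ of size $w_{t_i}$. Lemma \ref{lem:local} with $t=t_{i+1}$ gives a subset of $B$ with the label $[t_iD,t_{i+1}D)$.
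\end{proof}

\subsection{Proof of Theorem \ref{thm:comb}}

\emph{Choice of parameters.} Apply Proposition \ref{prop:first} with $\beta_1=\lceil84/\eta\rceil$ and $h_1=\log^*(h^2)$. We obtain an integer $d_1<2\beta_1^3h_1$ and families $\mathcal P_1,\mathcal Q_1$ of $d_1$-sets. Every subset of $[0,h^2)$ of size $M=4(2^{\beta_1^2+1}d_1)^{h_1}$ contains a member of each.

In $\Omega=[0,\tau_h)$ we use the labels with $\beta=\beta_1d_1$, and the corresponding $d$, $D$ and $\Gamma$. For fixed $\eta$ the number
\[
\Theta=2\beta^3(2\beta^2\Gamma)^M\Gamma
\]
is bounded by a fixed iterate of the exponential function evaluated at $\log^*h$. Hence $\Theta\leq\log\log h$ for large $h$. It follows that $\beta^{M+1}\leq h\leq d\leq h^2$, so $M<D\leq2\log_2h$, and all labels lie in $[0,h^2)$. Moreover, the threshold in Proposition \ref{prop:many} is at most $\Theta Dh\leq h(\log h)^{3/2}$.

\smallskip
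\emph{The families.} Consider a union $U=S_1\cup\dots\cup S_{d_1}$ of sets with pairwise disjoint labels $T_1,\dots,T_{d_1}$. We call $U$ \emph{red} if the left endpoints of these labels form a member of $\mathcal P_1$, and \emph{blue} if they form a member of $\mathcal Q_1$. By Proposition \ref{prop:many} and the choice of $M$, every set with at least $h(\log h)^{3/2}$ elements contains both a red and a blue union.

By \eqref{eq:alt} and Proposition \ref{prop:far}, two of the sets $S_i$ have at most $14d/\beta$ common points. Hence
\[
|U|\geq d_1d-7d_1^2d/\beta\geq d_1d/2.
\]
Put $r=\lceil d_1d/2\rceil\geq h$. Let $\mathcal P$ consist of the $r$-subsets of red unions, and $\mathcal Q$ of the $r$-subsets of blue unions. Then (ii) holds.

\smallskip
\emph{Alternation.} Let $U=\bigcup S_i$ be red and $U'=\bigcup S'_j$ blue. Denote their labels by $T_i$ and $T'_j$, and the sets of left endpoints by $X\in\mathcal P_1$ and $Y\in\mathcal Q_1$. Call $i$ exceptional if $T_i$ meets $Y$, and call $j$ exceptional if $T'_j$ meets $X$. Since the labels within each union are disjoint, there are at most $\alt(X,Y)\leq14d_1/\beta_1$ exceptional indices of each kind.

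If two intervals meet, one of them contains the left endpoint of the other. So $T_i\cap T'_j=\emptyset$ whenever neither index is exceptional. By \eqref{eq:alt} and Proposition \ref{prop:far},
\[
\alt(U,U')\leq2\cdot\frac{14d_1}{\beta_1}\,d+d_1^2\cdot\frac{14d}{\beta}=\frac{42d_1d}{\beta_1}\leq\eta r .
\]
This proves (i). \qed

\section{The length of the sequence in the two theorems}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Put $\eta=(2W)^{-\max\{p,p'\}}$, so that $W(\eta^{1/p}+\eta^{1/p'})\leq1$. Let $h=\lceil k/\log^2k\rceil$ and $n=\tau_h$, and take $r,\mathcal P,\mathcal Q$ from Theorem \ref{thm:comb}. We index the coordinates by $[0,n)$. For $P=\{f_1<\dots<f_r\}\in\mathcal P$ let $E_i^P=[f_i,f_{i+1})$, where $f_{r+1}=n$. Define
\begin{equation}\label{eq:norm}
\|x\|=\max\Big\{\|x\|_p,\ Wr^{-1/p'}\max_{P\in\mathcal P}\sum_{i=1}^r\|E_i^Px\|_p\Big\}.
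\end{equation}
This norm is $1$-unconditional, and $\|x\|_p\leq\|x\|\leq W\|x\|_p$ by H\"older's inequality. For large $k$ we have $r\geq h\geq W^{p'}$, so the unit vectors have norm one.

Suppose that $(y_j)_{j\leq k}$ is a $K$-democratic block basis, and fix $1<\theta<W/K$. The numbers $\|y_j\|_p$ differ from one another by factors of at most $KW$. Hence, for some $\lambda>0$, at least $k/(1+\log_\theta(KW))$ of them lie in $[\lambda,\theta\lambda]$. Let $A$ be the set of the first points of the supports of these blocks. For $F\subseteq A$ let $y_F$ be the sum of the blocks that start in $F$. If $k$ is large then $|A|\geq h(\log h)^{3/2}$, so $A$ contains some $P\in\mathcal P$ and some $Q\in\mathcal Q$.

Each interval $E_i^P$ contains the support of one summand of $y_P$. Therefore
\begin{equation}\label{eq:large}
\|y_P\|\geq W\lambda r^{1/p}.
\end{equation}

To estimate $y_Q$, fix any $P'\in\mathcal P$ and write $E_i=E_i^{P'}$. Let $I$ be the set of those $i$ for which $E_i$ meets $Q$. Every $E_i$ meets $P'$, so $|I|\leq\alt(P',Q)\leq\eta r$. By H\"older's inequality,
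\[
\sum_{i\in I}\|E_iy_Q\|_p\leq(\eta r)^{1/p'}\,\theta\lambda r^{1/p}.
\]
Suppose that $i\notin I$ and that $E_i$ meets the support of a summand of $y_Q$. This summand starts to the left of $E_i$, so the interval spanned by its support meets both $P'$ and $Q$. The summands span disjoint intervals, so at most $\eta r$ of them have this property. Consequently
\[
\sum_{i\notin I}\|E_iy_Q\|_p\leq r^{1/p'}\,\theta\lambda(\eta r)^{1/p}.
\]
We also have $\|y_Q\|_p\leq\theta\lambda r^{1/p}$. By the choice of $\eta$, these three estimates give
\begin{equation}\label{eq:small}
\|y_Q\|\leq\theta\lambda r^{1/p}.
\end{equation}
Thus $\|y_P\|\geq(W/\theta)\|y_Q\|>K\|y_Q\|$, although $|P|=|Q|$. This is a contradiction.
\end{proof}

The lower bound in Theorem \ref{thm:kr} follows at once. For the lower bound in Theorem \ref{thm:bs}, take $p=2$ and $W=2K$.

\subsection{The upper bound for spreading sequences}

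\begin{proposition}\label{prop:spread}
Let $0<\varepsilon<1$ and $B\geq1$. Suppose that $B^{-1}\|a\|_\infty\leq\|\sum_{i\leq n}a_ix_i\|\leq\|a\|_1$ for all $a\in\mathbb R^n$. If $\log^*n\geq k+\log^*k+C(\varepsilon,B)$, then $(x_i)$ has a $(1+\varepsilon)$-spreading subsequence of length $k$.
\end{proposition}

\begin{proof}
Let $\rho=\varepsilon/(3Bk)$, and fix a $\rho$-net of the unit sphere of $\ell_\infty^k$ with at most $(3/\rho)^k$ points. For $F=\{i_1<\dots<i_k\}$ put $\|a\|_F=\|\sum_ja_jx_{i_j}\|$. Colour $F$ by the integers $\lfloor\|a\|_F/(k\rho)\rfloor$, where $a$ runs over the net. If $F$ and $F'$ have the same colour, then for every $a$
\[
\big|\|a\|_F-\|a\|_{F'}\big|\leq3k\rho\|a\|_\infty\leq\varepsilon\|a\|_{F'}.
\]
The number $c$ of colours satisfies $\log^*c\leq\log^*k+C'(\varepsilon,B)$. By \eqref{eq:ER} there is a homogeneous set of size $2k$. Its first $k$ elements give the required subsequence, since any subset of them can be completed to a $k$-set by appending later elements.
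\end{proof}

A normalized sequence with basis constant $B$ satisfies the hypothesis with $2B$ in place of $B$. This completes the proof of Theorem \ref{thm:bs}.

\subsection{The upper bound for isomorphs of $\ell_p^n$}

It remains to find $\ell_p^k$ in an almost spreading sequence of polynomial length. We use approximate eigenvectors of two commuting operators, as in \cite{Le}; compare \cite{AM2} and \cite[Section 3]{ORS}.

\begin{proposition}\label{prop:lemberg}
Let $1\leq p<\infty$ and $K,W>1$. There are $\varepsilon>0$ and $C$, depending only on $p,K,W$, such that the following holds for $k\geq2$ and $m\geq k^C$. Every $(1+\varepsilon)$-spreading sequence that is $W$-equivalent to the basis of $\ell_p^m$ has a block basis $K$-equivalent to that of $\ell_p^k$.
\end{proposition}

\begin{proof}
Let $q$ be a large odd integer and put $\varepsilon=1/q$. Normalize the sequence so that $\|a\|_p\leq\|\sum a_ix_i\|\leq W\|a\|_p$. Let $f$ be a function on a linearly ordered set with at most $m$ non-zero values, and let $c_1,c_2,\dots$ be these values in order. We put $[f]=\|\sum c_ix_i\|$. If $f,g$ have $\ell_p$ norms at most $2$, and the union of their supports has at most $m$ points, then the spreading property gives
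\begin{equation}\label{eq:cont}
\big|[f]-[g]\big|\leq W\|f-g\|_p+4W/q.
\end{equation}

\emph{The block.} Consider finitely supported functions on the real interval $[0,1)$, extended to $\mathbb R$ by $f(t+1)=-f(t)$. For odd $N$ put $T_Nf(t)=N^{-1/p}f(Nt)$. Thus $T_Nf$ consists of $N$ successive copies of $N^{-1/p}f$ with alternating signs. These operators are isometries of $\ell_p([0,1))$, and $T_NT_{N'}=T_{NN'}$. Let $e$ be the indicator of an irrational point. Then the functions $T_Ne$ have pairwise disjoint supports.

Let $R=q^\gamma$ be the least power of $q$ with $R\geq kq^{q^2+1}$. Put $J=q\gamma$ and
\[
u=J^{-2/p}\sum_{0\leq i,j<J}T_{q^i(q+2)^j}\,e .
\]
Then $\|u\|_p=1$. Call $N=q^i(q+2)^j$ \emph{admissible} if $i,j\geq0$ and $i+j\leq\gamma$. For such $N$,
\begin{equation}\label{eq:eigen}
\|T_Nu-u\|_p^p\leq2(i+j)/J\leq2/q .
\end{equation}
The support of $u$ has size $\sigma\leq J^2(q+2)^{2J}$. Since $\gamma\leq\log_qk+q^2+2$, we have $(k+R)\sigma\leq k^{C(q)}$. We assume that $m\geq(k+R)\sigma$, which justifies every use of \eqref{eq:cont} below. Let $y_1,\dots,y_k$ be successive blocks whose coefficients are the non-zero values of $u$, in order.

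\emph{Rounding the coefficients.} For every real $x\in[q^{q^2},R]$ there is an admissible $N$ with $N\leq x<(1+2/q)N$. Indeed, with $l=\lfloor\log_qx\rfloor\geq q^2$, the admissible numbers $q^l(1+2/q)^j$, $0\leq j\leq l$, start at $q^l$ and end above $q^{l+1}$.

Let $\|a\|_p=1$ and $I=\{i:R|a_i|^p\geq q^{q^2}\}$, so that $\sum_{i\notin I}|a_i|^p\leq1/q$. For $i\in I$ choose an admissible $N_i$ with $N_i\leq R|a_i|^p<(1+2/q)N_i$. Then $(1-3/q)R\leq\sum_{i\in I}N_i\leq R$. On $k$ successive copies of $[0,1)$ consider
\[
f=\bigoplus_{i\leq k}a_iu,\qquad g=\bigoplus_{i\in I}\sgn(a_i)(N_i/R)^{1/p}\,T_{N_i}u .
\]
By \eqref{eq:eigen}, $\|f-g\|_p=O(q^{-1/p})$, with an absolute implied constant.

\emph{Comparison with $u$.} The function $g$ consists of $\sum N_i$ successive copies of $\pm R^{-1/p}u$, and the signs alternate within each summand. By deleting at most one copy from each summand we make the signs alternate throughout. This changes $g$ by at most $(k/R)^{1/p}\leq q^{-1/p}$ in $\ell_p$. Up to a global sign, the remaining non-zero values are those of $T_Ru$ with at most $4R/q$ of its last copies removed. Finally, $\|T_Ru-u\|_p\leq(2/q)^{1/p}$.

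We apply \eqref{eq:cont} to these four approximations, and use the spreading property once more to compare $\|\sum a_iy_i\|$ with $[f]$. This gives
\[
\Big\|\sum_{i\leq k}a_iy_i\Big\|=[u]+O(Wq^{-1/p})\qquad\text{whenever }\|a\|_p=1 .
\]
Since $[u]\geq1$, it suffices to choose $q$ large in terms of $p,K,W$.
\end{proof}

A sequence $W$-equivalent to the basis of $\ell_p^n$ satisfies, after scaling, the hypothesis of Proposition \ref{prop:spread} with $B=W$. We extract from it a $(1+\varepsilon)$-spreading subsequence of length $m=\lceil k^C\rceil$ and apply Proposition \ref{prop:lemberg}. Thus $\log^*N_p(k,K,W)\leq m+\log^*m+O(1)$, and Theorem \ref{thm:kr} is proved.

\section{Further remarks and questions}

\noindent{\bf 1. The extreme values of $p$.} The proof of \eqref{eq:small} needs both $\eta^{1/p}$ and $\eta^{1/p'}$ to be small. It has to fail for $p=1$ and $p=\infty$, since there James's argument gives $N_p(k,K,W)\leq k^C$. So, for $1<K<W$, the length is polynomial in $k$ at the two endpoints, and a tower of polynomial height everywhere in between.

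\medskip
\noindent{\bf 2. Stabilization of Lipschitz functions.} Odell, Rosenthal and Schlumprecht \cite{ORS} proved that a Lipschitz function is almost constant on the unit sphere of some $k$-dimensional block subspace, provided that $n$ is large. The norm \eqref{eq:norm} is a $W$-Lipschitz function on $\ell_p^n$. Normalize a block basis in $\ell_p$, and take $\lambda=\theta=1$ in \eqref{eq:large} and \eqref{eq:small}. We see that this function takes both of the values $1$ and $W$ on the $\ell_p$-sphere of every $k$-dimensional block subspace. Hence their principle also requires a tower of height $k/\log^2k$.

\medskip
\noindent{\bf 3. The logarithmic factor.} The proof gives the slightly better height $ck/(\log k\,\log\log k)$ in Theorem \ref{thm:ex}. The factor $\log k$ is the number $D$ of sizes of teeth considered in Lemma \ref{lem:drop}. We do not know whether $\log^*S(k,K,B)$ is of order exactly $k$.

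\medskip
\noindent{\bf 4. The exponent in Krivine's theorem.} We have not determined the power of $k$ in Theorem \ref{thm:kr}. Our example rules out democratic block bases, and by Theorem \ref{thm:bs} no such example can have height greater than $k+\log^*k+O(1)$. A larger lower bound would have to distinguish $\ell_p^k$ from general spreading sequences. It would be interesting to know whether the exponent tends to infinity as $K\to1$. For arbitrary basic sequences we have proved only the lower bound, and we leave open whether the height is still polynomial in $k$.

\end{document}
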